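# Unavoidable families of polyominoes and periodic snakes

Claude

*Autonomous unpublished manuscript*

## Abstract

A finite family of polyominoes is *unavoidable* if every large enough polyomino contains one of its members. David asked in 1997 whether this property is decidable, and it was recently shown that it is not. Two decision problems were left open: the case of families of bounded cardinality, and the existence of an eventually periodic snake that avoids the family.

We settle both. Unavoidability is undecidable for families of bounded cardinality, even when all members but one are fixed. The existence of an eventually periodic avoiding snake is undecidable in general, but is decidable in polynomial time for each fixed cardinality. The results hold for fixed, one-sided and free polyominoes. The main tool is a self-similar tile set whose hierarchy is enforced along a single path.

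## 1 Introduction

In one dimension, finitely many forbidden patterns cannot force complicated behaviour. If a long enough word avoids a finite set of words, then some segment of it can be repeated forever without creating a forbidden factor. Unavoidability of a finite set of words is therefore decidable, and every avoidable set has a periodic witness.

The corresponding question in the plane concerns *polyominoes*, the finite connected sets of cells of the square grid. Harborth and Weiss [8] studied the smallest families of $n$-cell polyominoes that no large polyomino can avoid. David [2] asked for an algorithm that recognises unavoidable families. This is the *polyomino inclusion problem*.

The problem looks one-dimensional, because a large polyomino contains a long *snake*, a path that never touches itself, and a snake is described by its word of steps. However, a segment of a snake cannot always be repeated, since the copies may collide. The inclusion problem was recently proved undecidable [18]. That paper asks, in its Section 8, whether the problem stays undecidable for families of bounded cardinality, and whether one can decide the existence of an eventually periodic avoiding snake.

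### 1.1 Main results

All statements hold whether polyominoes are identified up to translation (*fixed*), up to translation and rotation (*one-sided*), or up to all symmetries of the grid (*free*). Definitions are in Section 2. A set is *r.e.-complete* if it is many-one equivalent to the halting problem.

**Theorem 1.1.** *There is a finite family $\mathcal F_0$ such that the set of polyominoes $P$ for which $\mathcal F_0\cup\{P\}$ is unavoidable is r.e.-complete. In particular, the inclusion problem is undecidable for families of bounded cardinality.*

**Theorem 1.2.** *The set of finite families that are avoided by some eventually periodic snake is r.e.-complete.*

The two theorems cannot be combined.

**Theorem 1.3.** *For each $k$ there is a polynomial-time algorithm that decides whether a family of at most $k$ polyominoes is avoided by some eventually periodic snake.*

By Theorem 1.2, this algorithm cannot be computed from $k$.

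Three further questions of [18] are answered along the way:

- Corollary 5.1 specifies an avoidable family that has no eventually periodic avoiding snake. It is given by explicit rules, though it is far too large to list.
- Lemma 2.3 proves David's assertion that if $ww$ is the word of a snake, then so is $www\cdots$.
- Appendix A bounds the net turning of an $n$-step snake by $O(\sqrt n)$.

### 1.2 Relationship with prior work

Kari [11] built directed tiles that force a path to fill arbitrarily large squares. Adleman, Kari, Kari, Reishus and Sosík [1] used such tiles to prove the infinite snake tiling problem undecidable, and that problem is the source of the reduction in [18]. We take from [1] the notion of a *zipper* and the idea of drawing a tile as a path with bumps.

Enforcing a substitution by matching rules goes back to Mozes [13]. Our tile set simulates itself in the manner of Ollinger [14] and of Durand, Romashchenko and Shen [5], and it hosts computations on nested boards as in Robinson [17]. Theorem 1.2 is an analogue, for snakes, of the undecidability of the periodic domino problem [6].

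Tiling with a bounded number of polyominoes is also undecidable [15, 4]. In those reductions a large shape stores a whole instance. This is not available here, because forbidding one large polyomino forbids only one word up to symmetry. Our family $\mathcal F_0$ instead runs all computations at once, and the extra polyomino detects the outcome of one of them.

For self-avoiding paths, it is known that a segment can be repeated forever once it avoids its next copy. This fact is used to pump paths in tile self-assembly [3, 12]. Lemma 2.3 is the version for snakes, which must also avoid contact.

### 1.3 Tools and future work

The *Zoom lemma* turns a substitution that draws a square-filling path into a tile set. Every infinite zipper of that tile set decomposes according to the substitution, although colours are checked only between cells that the zipper visits. The *Motif lemma* turns a tile set into a family of polyominoes. It preserves periodicity, and it turns one forbidden zipper into one forbidden polyomino.

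We have not tried to make $\mathcal F_0$ small. The least cardinality at which the inclusion problem becomes undecidable is unknown. By Theorem 1.3, it is at least the least cardinality of an avoidable family with no periodic witness.

### 1.4 Structure of the paper

Section 2 gives definitions and the pumping lemma for snakes. Sections 3 and 4 prove the Zoom lemma and the Motif lemma, independently of each other. Section 5 proves the three theorems, starting with a roadmap.

## 2 Definitions and preliminaries

Let $D=\{\mathsf N,\mathsf E,\mathsf S,\mathsf W\}$ be the set of unit vectors of $\mathbb Z^2$. The same letters name the sides of a cell. Two cells are *adjacent* if they differ by an element of $D$.

### 2.1 Polyominoes and snakes

A *polyomino* is a finite, nonempty, connected subset of $\mathbb Z^2$, considered up to translation. As input to an algorithm it is a list of cells.

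Throughout, fix a subgroup $G$ of the eight symmetries of the square. A set of cells *contains* $P$ if it includes a translate of $gP$ for some $g\in G$. It *avoids* a family if it contains no member. A finite family is *avoidable* if infinitely many polyominoes avoid it, and *unavoidable* otherwise.

A *snake* is a finite or one-way infinite sequence of cells $p_0,p_1,\ldots$ in which consecutive cells are adjacent and $\|p_i-p_j\|_1\ge2$ whenever $|i-j|\ge2$. We identify a walk with its word of steps over $D$. A snake is *periodic* if its word is $w^\omega$, and *eventually periodic* if its word is $uw^\omega$.

Walking backwards reverses a finite word and negates its letters. Let $\Gamma$ be the group of operations on finite words generated by this reversal and by $G$. The connected subsets of a snake are exactly its subpaths. Hence a snake contains the polyomino formed by a finite snake $w$ if and only if it has a factor $\gamma(w)$ with $\gamma\in\Gamma$.

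**Observation 2.1.** *A finite family is avoidable if and only if some infinite snake avoids it. The set of unavoidable families is recursively enumerable.*

*Proof.* A shortest path between two cells inside a polyomino is a snake. So an avoidable family is avoided by arbitrarily long snakes, and by König's lemma it is avoided by an infinite one. Conversely, the prefixes of an infinite avoiding snake are avoiding polyominoes. A family is thus unavoidable exactly when, for some $n$, no $n$-step snake avoids it. ∎

### 2.2 Pumping a snake

We use the universal chord theorem in the following form.

**Theorem 2.2** (Hopf [10]). *Let $X\subset\mathbb R^2$ be compact and connected, let $v\in\mathbb R^2$, and let $m\ge1$ be an integer. If two points of $X$ differ by $mv$, then two points of $X$ differ by $v$.*

**Lemma 2.3.** *If $w$ is nonempty and $ww$ is a snake, then $w^\omega$ is a snake.*

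*Proof.* Let $n=|w|$ and let $(p_i)_{i\in\mathbb Z}$ be the walk that repeats $w$ in both directions. Then $p_{i+n}=p_i+v$ for some $v\ne0$. Put $V=\{p_0,\ldots,p_{n-1}\}$.

Suppose that $\|p_i-p_j\|_1\le1$ with $j\ge i+2$. By periodicity we may assume $0\le i<n$. Write $j=j'+mn$ with $0\le j'<n$. Since $ww$ is a snake, $m\ge2$.

Let $c=(p_i+p_j)/2$. Let $X$ be the polygonal line $p_0\cdots p_{n-1}$ together with the segments $[p_i,c]$ and $[p_{j'},c-mv]$. By Theorem 2.2 there is a point $z\in X\cap(X+v)$. This point is within $\ell^1$-distance $1/2$ of a cell of $V$ and of a cell of $V+v$. As $ww$ is a snake, these cells are $p_{n-1}$ and $p_n$, and $z$ is their midpoint.

Neither $p_n$ nor $p_{-1}$ belongs to $V$, so neither $z$ nor $z-v$ lies on the polygonal line. Both are midpoints of grid edges and both lie in $X$. Hence $\{z,z-v\}=\{c,c-mv\}$, which contradicts $m\ge2$. ∎

If $uw^\omega$ avoids a family, then so does $w^\omega$. Whether $w^\omega$ avoids a finite family can be tested on a finite prefix. Together with Lemma 2.3, this shows that the set in Theorem 1.2 is recursively enumerable.

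### 2.3 Zippers

A *tile* $t$ has a colour on each side, an entry side $\mathrm{in}(t)$, and a different exit side $\mathrm{out}(t)$. A *tile set* is a finite set of tiles. Distinct tiles may carry the same data.

A *chain* is a finite or one-way infinite sequence $t_0t_1\cdots$ of tiles with $\mathrm{in}(t_{i+1})=-\mathrm{out}(t_i)$. It places $t_i$ at a cell $z_i$, where $z_{i+1}=z_i+\mathrm{out}(t_i)$. A chain is a *zipper* if:

- its cells are distinct, and
- any two tiles on adjacent cells, consecutive or not, have the same colour on their common side.

A *periodic zipper* is an infinite zipper whose sequence of tiles is periodic. It stays within bounded distance of a line, so it cannot cover arbitrarily large squares.

## 3 Zoom lemma

Let $A=\{0,1,2\}^2$, with centre $o=(1,1)$.

**Definition 1** (Path substitution). Let $R$ be a nonempty finite set of *roles*, each with an entry side and a different exit side. Let $s$ assign to each role $r$ a $3\times3$ array $(s(r)_a)_{a\in A}$ of roles. Iterating gives $3^k\times3^k$ arrays $s^k(r)$. We call $s$ a *path substitution* if, for all $r$ and $k$:

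- the entry and exit sides link all the cells of $s^k(r)$ into one chain;
- the first cell of that chain has entry side $\mathrm{in}(r)$, the last has exit side $\mathrm{out}(r)$, and both of these sides lie on the boundary of the array.

**Lemma 3.1** (Zoom lemma). *From a path substitution $s$ and a set $R_0\subseteq R$ one can compute a nonempty tile set $T$, a subset of* root tiles*, a map $\mathrm{role}:T\to R$ that preserves entry and exit sides, and a map $\sigma$ from tiles to $3\times3$ arrays of tiles, with the following properties.*

1. *The roles in $\sigma(t)$ form the array $s(\mathrm{role}(t))$, and colours match inside $\sigma(t)$. Two arrays $\sigma(t),\sigma(t')$ placed side by side match if and only if $t,t'$ do.*
2. *An infinite zipper either consists of root tiles or, after at most eight initial tiles are deleted, is the image under $\sigma$ of an infinite zipper.*
3. *Every copy of $\sigma^n(t)$ inside $\sigma^k(t')$ is the image under $\sigma^n$ of a copy of $t$ inside $\sigma^{k-n}(t')$.*
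4. *If $a$ is a corner of $A$, the tile $\sigma(\sigma(t)_a)_a$ depends only on $a$ and $\mathrm{role}(t)$.*
5. *Root tiles have roles in $R_0$. There are root tiles $t_r$, one of each role $r\in R_0$, whose east and west sides all have the same colour.*

By Property 1, the array $\sigma^k(t)$ read along its chain is a zipper. We call it a *supertile of level $k$*.

**Intuition for the proof.** A tile consists of a *state*, which gives its place in the substitution, and a *core*, which puts a label on each side. In the block $\sigma(t)$, the central tile holds the core of $t$, and the eight outer tiles pass the state of $t$ around a ring. The corners of the ring show this state to the neighbouring blocks. The other four ring tiles carry the labels of the core outwards and check each of them against the state. These four separate checks turn out to suffice.

### 3.1 States, cores and tiles

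A *state* is either a pair $(r,a)\in R\times A$, with *address* $a$ and role $s(r)_a$, or a *root state* $r\in R_0$, with role $r$. For a state $q$ and a side $d$, put

$$
\mathrm{tag}(q,d)=
\begin{cases}
(a+d/2 \bmod 3,\ r)&\text{if } q=(r,a)\text{ and }a+d\in A,\\
(a+d/2 \bmod 3,\ *)&\text{if } q=(r,a)\text{ and }a+d\notin A,\\
\top&\text{if } q\text{ is a root state.}
\end{cases}
$$

The *ring* is $A\setminus\{o\}$. An address $a$ on the ring has exactly two *ring sides*, namely those $d$ for which $a+d$ is also on the ring. They are perpendicular if $a$ is a corner, and opposite otherwise.

A *label* is either a tag or a *ring label* $\langle q,\{a,a+d\}\rangle$, where $q$ is a state and $d$ is a ring side of $a$.

Suppose that $q=(r,a)$, with $a$ on the ring, and that $d$ is a ring side of $a$. Then a label is *acceptable for* $(q,d)$ if it has the form $\langle q',\{a,a+d\}\rangle$ with $\mathrm{role}(q')=r$. For every other pair $(q,d)$, all labels are acceptable.

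For a state $q$ and an address $a$ on the ring, let $K(q,a)$ be the set of maps $\kappa$ from $D$ to labels such that:

- $\kappa(d)=\langle q,\{a,a+d\}\rangle$ on the two ring sides $d$ of $a$;
- if $a$ is a corner, then $\kappa(d)=\mathrm{tag}(q,d)$ on the other two sides;
- if $a=o+d$, then $\kappa(d)=\kappa(-d)$, and this label is acceptable for $(q,d)$.

When $a$ is a corner, $K(q,a)$ has exactly one element. A *core* is an element of some $K(q,a)$.

**Definition 2** (The tile set $T$). A tile of $T$ is a pair $(q,\kappa)$ of a state and a core such that $\kappa(d)$ is acceptable for $(q,d)$ for every side $d$. Its colour on side $d$ is $(\mathrm{tag}(q,d),\kappa(d))$. It has the role of $q$, and the entry and exit sides of that role. It is a root tile if $q$ is a root state.

The set $T$ is nonempty, since a state of address $o$ forms a tile with any core.

**Claim 3.2.** *Let $a$ be on the ring and let $\kappa$ be a core. Then $((r,a),\kappa)$ is a tile if and only if $\kappa\in K(q,a)$ for some state $q$ of role $r$.*

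*Proof.* The "if" direction is immediate. Conversely, suppose that $((r,a),\kappa)$ is a tile and that $\kappa\in K(q,b)$. On the two ring sides of $a$, the core $\kappa$ has two different ring labels. On the two sides that are not ring sides of $b$, it has either two tags or two equal labels. So these two pairs of sides differ, and some side $d$ is a ring side of both $a$ and $b$.

Now $\kappa(d)=\langle q,\{b,b+d\}\rangle$ is acceptable for $((r,a),d)$. Hence $\mathrm{role}(q)=r$ and $\{a,a+d\}=\{b,b+d\}$, which gives $a=b$. ∎

### 3.2 Building and recognising blocks

For a tile $t=(q,\kappa)$, put $\sigma(t)_a=((\mathrm{role}(q),a),\kappa_a)$, where:

- $\kappa_o=\kappa$;
- for a corner $a$, $\kappa_a$ is the element of $K(q,a)$;
- for $a=o+d$, $\kappa_a$ is the element of $K(q,a)$ with $\kappa_a(d)=\kappa_a(-d)=\kappa(d)$.

The last core exists because $\kappa(d)$ is acceptable for $(q,d)$. All nine pairs are tiles, by Claim 3.2. The map $\sigma$ is injective, since the ring determines $q$ and the centre determines $\kappa$.

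**Claim 3.3.** *Property 1 holds.*

*Proof.* The roles are correct by definition. Inside $\sigma(t)$, the tags match because the addresses are consistent and all nine states have the same first component. The labels match by the choice of the $\kappa_a$.

Along side $d$ of $\sigma(t)$, the three tags depend only on the positions modulo 3, and they agree with those of any block placed against that side. The three labels are $\mathrm{tag}(q,d)$, $\kappa(d)$, $\mathrm{tag}(q,d)$. They record exactly the colour of side $d$ of $t$. ∎

**Claim 3.4.** *Suppose that colours match in a $3\times3$ array of tiles, and that the tile at each position $a$ has state $(r,a)$. Then the array is $\sigma(t)$ for a tile $t$ of role $r$.*

*Proof.* By Claim 3.2, the core at a ring position $a$ lies in $K(q_a,a)$ for some state $q_a$ of role $r$. The ring labels match, so all the $q_a$ equal one state $q$.

Let $\kappa$ be the central core. For each $d$, the label $\kappa(d)$ equals the label on side $-d$ of the tile at $o+d$. By the definition of $K(q,o+d)$, it is acceptable for $(q,d)$. So $t=(q,\kappa)$ is a tile, and the array is $\sigma(t)$. ∎

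### 3.3 Proof of Lemma 3.1

Property 1 is Claim 3.3.

**Property 2.** Only root tiles have the tag $\top$, so a zipper that contains a root tile consists of root tiles. Consider an infinite zipper without root tiles. The tags of consecutive tiles match. Therefore, after a translation, the tile at each cell $z$ has address $z\bmod3$. Moreover, consecutive tiles in the same square $A+3y$, $y\in\mathbb Z^2$, have states with the same first component.

A tile of state $(r,a)$ has the entry and exit sides of $s(r)_a$. So the zipper follows the chain of $s(r)$ up to its last cell and then leaves the square. The next tile has its entry side on the boundary of a square, so it is the first cell of some $s(r')$.

Thus, after at most eight tiles, the zipper splits into runs of nine tiles, each filling a square. By Claim 3.4 these runs are $\sigma(t_0),\sigma(t_1),\ldots$. The $t_i$ form a chain by Definition 1. They occupy distinct cells because the squares are distinct, and adjacent ones match by Property 1.

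**Property 3.** We use induction on $n$, the case $n=0$ being trivial. For $n\ge1$, the tile at position $z$ of either array has address $z\bmod3$. So the offset of the copy is a multiple of 3. Since $\sigma$ is injective, the copy is the image of a copy of $\sigma^{n-1}(t)$ in $\sigma^{k-1}(t')$.

**Property 4.** For a corner $a$, the tile $\sigma(t')_a$ depends only on the state of $t'$. The state of $t'=\sigma(t)_a$ is $(\mathrm{role}(t),a)$.

**Property 5.** Take a state $q$ of address $o$ and a core $\kappa\in K(q,o+\mathsf E)$. Then $\kappa(\mathsf E)=\kappa(\mathsf W)$, and we put $t_r=(r,\kappa)$. ∎

## 4 Motif lemma

Call a finite zipper *open* if its first and last cells are not adjacent.

**Lemma 4.1** (Motif lemma). *From a nonempty tile set $T$ one can compute a finite family $\mathcal F(T)$, and from each open zipper $Z$ of $T$ a polyomino $P(Z)$, such that:*

1. *$\mathcal F(T)$ is avoidable if and only if $T$ has an infinite zipper;*
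2. *$\mathcal F(T)\cup\{P(Z)\}$ is avoidable if and only if $T$ has an infinite zipper without the factor $Z$;*
3. *an eventually periodic snake avoids $\mathcal F(T)$ if and only if $T$ has a periodic zipper.*

**Intuition for the proof.** As in [1], each tile is drawn as a path that runs along all four sides of a square. The path has teeth, which collide with a neighbour's teeth when the colours differ. We add an asymmetric marker, so that a snake can be cut into these drawings in only one way.

### 4.1 Drawing a tile

Number the colours $1,\ldots,c$ and the tiles $1,\ldots,|T|$. Put $L=4(c+|T|)+12$. In the square $[0,L]^2$, let $C_1$ and $C_2$ be the boundary cycles of $[1,L-1]^2$ and $[2,L-2]^2$. Let $g_d$ be the vertex of $C_1$ next to the midpoint of side $d$ of the square. Let $g_d^-$ be the vertex just before $g_d$ in clockwise order on $C_1$.

For a tile $t$ with entry side $d$ and exit side $e$, draw the following walk.

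1. Step from the midpoint of side $d$ to $g_d$, and follow $C_1$ clockwise to $g_e^-$.
2. Step inwards to $C_2$, follow it counterclockwise to the vertex next to $g_d^-$, and step outwards to $g_d^-$.
3. Follow $C_1$ counterclockwise to $g_e$, and step to the midpoint of side $e$.

This walk is self-avoiding. It uses every edge of $C_1$ except $g_d^-g_d$ and $g_e^-g_e$.

To put a *tooth* on an edge of $C_1$, replace the edge by the other three sides of the unit square between it and the boundary of $[0,L]^2$. For $1\le j\le c+|T|$, *slot $j$* of a side is the edge of $C_1$ along that side whose varying coordinate ranges over $[2j+3,2j+4]$. All slots lie on the walk. Add teeth as follows.

- On the north and east sides, put a tooth in the slot numbered by the colour of that side.
- On the south and west sides, put a tooth in each of the slots $1,\ldots,c$, except the one numbered by the colour of that side.
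- On the east side, put a tooth in slot $c+j$, where $j$ is the number of $t$.
- On the east side, put a tooth on the edge with heights $[2,3]$ or $[3,4]$, whichever makes its eastward step lie at height 3. Call this step *special*.

Finally, replace every step $d$ by $d^{24}$, except that the special step is replaced by

$$
\mathsf E^8\;\mathsf N^2\mathsf E^3\mathsf S^4\mathsf E^5\mathsf N^2\;\mathsf E^8 .
$$

This word has displacement $(24,0)$. Its five middle runs form the *marker*. The resulting word is the *motif* $\mu(t)$. It lies in $[0,24L]^2$, it determines $t$, and the position of its marker in that square does not depend on $t$. For a chain $C$, let $\mu(C)$ be the concatenation of the motifs of its tiles.

**Claim 4.2.** *If $C$ is a chain and $\mu(C)$ is a snake, then $C$ is a zipper. If $C$ is an infinite or open zipper, then $\mu(C)$ is a snake.*

*Proof.* Consider the walk before the final replacement. A repeated vertex survives the replacement. If no vertex is repeated, then magnifying by 24 gives a snake. The markers create no contact, since the displayed word is a snake and its marker stays within distance 2 of the middle third of its edge. So $\mu(C)$ is a snake exactly when the unmagnified walk is self-avoiding.

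Two drawings in the same square share the vertices of $C_1$. Drawings in different squares can meet only on a common side, and never at a corner. On that side their teeth meet exactly when the colours differ. This proves the first statement.

In a zipper, the only remaining possibility is that two non-consecutive tiles both use the midpoint of their common side. An entry or exit side faces the previous or next tile whenever that tile exists. So the two tiles would be the first and the last, and these would be adjacent. This does not happen in an infinite or open zipper. ∎

### 4.2 Cutting a snake into motifs

**Claim 4.3.** *Let $C$ be a chain, and suppose that $\gamma(\mu(t))$ occurs in $\mu(C)$, where $\gamma\in\Gamma$. Then $\gamma$ is the identity, and the occurrence is the motif of a tile of $C$ equal to $t$.*

*Proof.* In $\mu(C)$, every maximal run of one letter outside the markers has length at least 8. So the five short runs of $\gamma(\mu(t))$ form the marker of some tile $t'$ of $C$. The sequence $2,3,4,5,2$ is not a palindrome, so $\gamma$ does not reverse. It fixes $\mathsf N$ and $\mathsf E$, so it is the identity.

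The occurrences of $\mu(t)$ and $\mu(t')$ share their marker, so they lie in the same square. Any step of $\mu(C)$ just before or just after $\mu(t')$ has an endpoint outside this square. Hence $\mu(t)$ is a subwalk of $\mu(t')$. It begins and ends at midpoints of sides, and $\mu(t')$ visits such midpoints only at its two ends. So the occurrences coincide, and $t=t'$. ∎

Let $\ell=2\max_t|\mu(t)|$. A word is *legal* if it is a factor of $\gamma(\mu(C))$ for some finite chain $C$ and some $\gamma\in\Gamma$.

**Definition 3.** The family $\mathcal F(T)$ consists of the polyominoes formed by the $\ell$-step snakes that are not legal. The polyomino $P(Z)$ is the one formed by the snake $\mu(Z)$.

The family is computable, since only chains of at most $\ell$ tiles need to be examined. Legality is invariant under $\Gamma$. So an infinite snake avoids $\mathcal F(T)$ if and only if all its factors of length $\ell$ are legal.

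**Claim 4.4.** *An infinite snake that avoids $\mathcal F(T)$ has a suffix $\gamma(\mu(t_0))\,\gamma(\mu(t_1))\cdots$ with $\gamma\in\Gamma$. For every $i$, the sequence $t_0\cdots t_i$ is a chain if $\gamma$ does not reverse, and $t_i\cdots t_0$ is a chain if it does.*

*Proof.* A legal word of length $\ell$ contains a whole word $\gamma(\mu(t_0))$. Suppose that $\gamma(\mu(t_i))$ has been found, and consider the factor of length $\ell$ that begins with it. This factor occurs in some $\gamma'(\mu(C))$. By Claim 4.3, $\gamma'=\gamma$, and the occurrence comes from a tile $t_i$ of $C$. By the choice of $\ell$, the factor also contains the whole of the next motif in reading order. Let $t_{i+1}$ be its tile. ∎

### 4.3 Proof of Lemma 4.1

Let $C$ be an infinite zipper. By Claim 4.2, $\mu(C)$ is a snake, and it avoids $\mathcal F(T)$. It is periodic if $C$ is. If it contains $P(Z)$, then it has a factor $\gamma(\mu(Z))$, and Claim 4.3 shows that $Z$ is a factor of $C$. This proves the three "if" directions.

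Conversely, suppose that an infinite snake avoids $\mathcal F(T)$, and apply Claim 4.4. By Claim 4.2, the resulting chains are arbitrarily long zippers. If the snake avoids $P(Z)$, none of them has the factor $Z$. König's lemma and Observation 2.1 now give Statements 1 and 2.

Suppose that the snake is eventually periodic. Choose $i<j$ with $t_i=t_j$ such that their motifs begin in the periodic part, at positions congruent modulo the period. Then the snake has the suffix

$$
\bigl(\gamma(\mu(t_i))\cdots\gamma(\mu(t_{j-1}))\bigr)^\omega .
$$

Let $Y$ be $t_i\cdots t_{j-1}$, read backwards if $\gamma$ reverses. Every power $Y^m$ is a chain, and $\mu(Y^m)$ is a snake. By Claim 4.2, $Y^\omega$ is a periodic zipper. ∎

## 5 Proofs of the main theorems

### 5.1 Intuition and roadmap

We apply the Zoom lemma to Peano's curve and then let the curve compute.

1. Peano's substitution forces an infinite zipper to fill arbitrarily large squares.
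2. We extend the roles so that the centre of every supertile is a *board*, which holds an initial part of the run of a Turing machine.
3. A root supertile is allowed only if its board reaches the halting state. A periodic zipper must eventually decompose into root supertiles, and this gives Theorem 1.2.
4. We fix a machine that enumerates an r.e.-complete set and displays each element on its tape. Whenever $n$ is displayed, one particular finite zipper, computable from $n$, appears in every infinite zipper. This gives Theorem 1.1.
5. Two different periodic snakes have only small polyominoes in common. This gives Theorem 1.3.

### 5.2 First step: Peano's curve

We use the curve of Peano [16]. A *Peano role* consists of a vector $\varepsilon=(\varepsilon_1,\varepsilon_2)\in\{\pm1\}^2$, an entry side and an exit side. The path crosses the square from the corner in direction $-\varepsilon$ to the corner in direction $\varepsilon$. The entry side is one of the two sides at the first corner, and the exit side is one of the two sides at the second. There are 16 Peano roles.

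For $\varepsilon=(1,1)$, the nine children are visited in the order

$$
(0,0),\ (0,1),\ (0,2),\ (1,2),\ (1,1),\ (1,0),\ (2,0),\ (2,1),\ (2,2).
$$

For other vectors, reflect this order in each coordinate $i$ with $\varepsilon_i=-1$. The child at $(x,y)$ has the vector $((-1)^y\varepsilon_1,(-1)^x\varepsilon_2)$. The first child inherits the entry side, the last inherits the exit side, and the order determines all other entry and exit sides.

Each child ends at the corner where the next one begins, and this corner lies on their common side. By induction on $k$, the cells of the $k$-th iterate form one chain, from the corner cell in direction $-\varepsilon$ to the corner cell in direction $\varepsilon$. So this is a path substitution.

**Corollary 5.1.** *Let $T$ be the tile set of Definition 2 for the 16 Peano roles, with $R_0=\varnothing$. Then $\mathcal F(T)$ is avoidable, but no eventually periodic snake avoids it.*

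*Proof.* Supertiles are arbitrarily long zippers, so there is an infinite zipper. By repeated use of Property 2 of the Zoom lemma, every infinite zipper contains supertiles of all levels, so none is periodic. Apply the Motif lemma. ∎

### 5.3 Second step: a board in every supertile

Let $M$ be a deterministic Turing machine with tape cells $0,1,2,\ldots$, started in state $p_0$ at cell 0 on a tape of blanks $\square$. We may assume that $M$ never moves left of cell 0, that its first step does not move the head, and that a halting configuration repeats forever.

We use the usual *machine tiles*. Sides that are not mentioned have a neutral colour $\circ$.

- For each symbol $b$, one tile has $b$ on its south and north sides.
- For each transition from $(p,b)$ to $(p',b')$, one tile has $(p,b)$ on its south side. If the head stays, its north side has $(p',b')$. Otherwise its north side has $b'$, and it has $(p',\rightarrow)$ on its east side or $(p',\leftarrow)$ on its west side, according to the move.
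- For each $p'$ and $b$, two tiles have $b$ on the south side and $(p',b)$ on the north side. One has $(p',\rightarrow)$ on its west side, and the other has $(p',\leftarrow)$ on its east side.

Give an $m\times m$ square the initial configuration on its south side and $\circ$ on its east and west sides. By induction on the rows, it has exactly one tiling by machine tiles, which shows the first $m$ steps of $M$.

**Roles.** A role is now a tuple $(\pi,h,v,B,f)$, where $\pi$ is a Peano role, $h,v,f\in\{0,1\}$ and $B\subseteq D$. The bits $h$ and $v$ say whether the square carries rows and columns of its board. The set $B$ lists the sides of the square that lie on the boundary of its board. The bit $f$ says whether that board must halt.

The component $\pi$ is substituted as above. The central child gets $(h,v,B,f)=(1,1,D,0)$. Any other child $a=(x,y)$ gets

$$
h'=\begin{cases}h&y\ne1\\0&y=1,\end{cases}\qquad
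v'=\begin{cases}v&x\ne1\\0&x=1,\end{cases}\qquad
B'=\{d\in B: a+d\notin A\},\qquad f'=f .
$$

The set $R_0$ has two roles. Both have entry side $\mathsf W$, exit side $\mathsf E$ and $(h,v,B,f)=(1,1,D,1)$. Their vectors are $(1,1)$ and $(1,-1)$. Let $T$ and $\sigma$ be given by the Zoom lemma.

**Decorations.** A decoration is a second colouring of the four sides of a tile. The decorations allowed for a role are obtained in three stages.

1. Start with all machine tiles if $h=v=1$. If only $h=1$, take equal east and west colours, with $\circ$ on the other sides. If only $v=1$, take equal north and south colours, with $\circ$ on the other sides. In both cases the repeated colour may be any colour of the machine tiles. If $h=v=0$, take $\circ$ on all sides.
2. Keep only the colourings that satisfy these conditions:
   - An east or west side that belongs to $B$ has colour $\circ$.
   - If $v=1$ and $\mathsf S\in B$, the south colour is $(p_0,\square)$ when $\mathsf W\in B$, and $\square$ otherwise.
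   - If $v=f=1$ and $\mathsf N\in B$, the north colour contains no non-halting state.
3. Recolour all sides in $B$ with $\circ$.

The tile set $T_M$ consists of the tiles of $T$, each paired with a decoration allowed for its role. Both layers of colours must match.

A *board* is a supertile whose role has $h=v=1$ and $B=D$. It is *ordinary* if $f=0$. The central child of every supertile of positive level is an ordinary board.

**Claim 5.2.** *An ordinary board of level $k$ has exactly one matching decoration. It shows the first $2^k$ steps of $M$ and has colour $\circ$ all along its boundary. A board of level $k$ with $f=1$ has a matching decoration if and only if $M$ halts within $2^k$ steps.*

*Proof.* We use induction on $k$. Write the coordinates $(x,y)$ of a cell with $k$ ternary digits. If both have the digit 1 in the same position, the cell lies in a smaller ordinary board. Call the remaining cells the *own cells* of the board. An own cell has $h=1$ exactly when $y$ has no digit 1, and $v=1$ exactly when $x$ has no digit 1. Its set $B$ consists of its sides on the boundary of the board.

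An own cell directly above or below a smaller board has $v=0$, and one directly beside it has $h=0$. So own cells show $\circ$ to the smaller boards. By induction, those boards are decorated uniquely and impose no constraint on the own cells.

The $2^k$ rows and $2^k$ columns whose coordinate has no digit 1 consist of own cells. Machine tiles lie at their crossings, and the other cells on them transmit colours unchanged. So the decorations of the board correspond to the tilings of a $2^k\times2^k$ square by machine tiles, with the boundary conditions of Stage 2. The claim follows. ∎

### 5.4 Third step: periodic zippers detect halting

**Lemma 5.3.** *If $M$ halts, then $T_M$ has a periodic zipper. If $M$ does not halt, then every infinite zipper of $T_M$ contains decorated supertiles of all levels, and so it is not periodic.*

*Proof.* Suppose that $M$ halts within $2^k$ steps. Take the two root tiles of Property 5 of the Zoom lemma, and place their level-$k$ supertiles alternately in an infinite row. The first runs from its south-west corner to its north-east corner. The second runs from its north-west corner to its south-east corner. So the row is a chain, and its colours match by Properties 1 and 5. By Claim 5.2, both supertiles can be decorated, with $\circ$ on their boundaries. This gives a periodic zipper.

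Suppose that $M$ does not halt. Take an infinite zipper of $T_M$, forget its decorations, and apply Property 2 repeatedly. We never reach a zipper of root tiles. Otherwise the original zipper would contain a decorated board with $f=1$, contrary to Claim 5.2. So for every $k$, a suffix of the zipper is a concatenation of supertiles of level $k$. ∎

*Proof of Theorem 1.2.* By Lemma 5.3 and the Motif lemma, an eventually periodic snake avoids $\mathcal F(T_M)$ if and only if $M$ halts. The family is computable from $M$. Recursive enumerability was shown in Section 2.2. ∎

### 5.5 Fourth step: one polyomino as the input

Fix an r.e.-complete set $H$ of positive integers. For $n\ge1$, let

$$
u_n=\square^{\,n}\,\#\,\square^{\,2^n-n-1},
$$

a word of length $2^n$. Let $U$ be a machine that enumerates $H$ and never halts. Whenever it finds an element $n$, it *displays* $n$ as follows:

1. It moves its working data to the right of the first $2^n$ cells, and writes $u_n$ on those cells.
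2. It keeps its head to the right of those cells for $2^{n+5}$ steps.
3. It erases the $\#$ and resumes the enumeration.

The machine uses $\#$ for nothing else. Thus, if $n\notin H$, cell $n$ never holds $\#$.

We need a supertile that is certain to carry each display. Call a tile of $T$ *western* if its role has $\varepsilon=(1,1)$, $h=v=1$, $f=0$, $\mathsf W\in B$ and $\mathsf N\notin B$.

**Claim 5.4.** *There is a tile $t^*\in T$, whose role has $(h,v,B,f)=(0,1,\{\mathsf W\},0)$, that occurs on the west edge of $\sigma^4(t)$ for every western tile $t$.*

*Proof.* Let $a=(0,2)$. If $t$ is western, then the role of $t'=\sigma(t)_a$ has vector $(1,1)$, entry side $\mathsf S$, exit side $\mathsf E$, and $(h,v,B,f)=(1,1,\{\mathsf W\},0)$. This role does not depend on $t$. By Property 4 of the Zoom lemma, neither does the tile $t''=\sigma(\sigma(t')_a)_a$. Since $t'$ is again western, $t''$ has the same role as $t'$. Put $t^*=\sigma(t'')_{(0,1)}$. ∎

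Define the own cells of $\sigma^n(t^*)$ by ternary digits, as in Claim 5.2. They all have $h=0$, and exactly $2^n$ columns have $v=1$. The remaining cells lie in ordinary boards, which are decorated uniquely. So a matching decoration of $\sigma^n(t^*)$ is determined by the $2^n$ colours carried by these columns, and any choice of these colours is possible.

Let $Z_n$ be $\sigma^n(t^*)$ with the decoration whose columns spell $u_n$ from west to east. It is an open zipper of $T_U$, and it is computable from $n$.

**Claim 5.5.** *If $n\in H$, then $Z_n$ is a factor of every infinite zipper of $T_U$.*

*Proof.* By Lemma 5.3, the zipper contains a supertile of level $k+2$ for every $k$. All four vectors $\varepsilon$ occur among its children. The centre of a child with vector $(-1,-1)$ is an ordinary board of level $k$ with vector $(1,1)$.

Take $k>n+4$, and consider the supertiles of level $n+4$ on the west edge of this board that have $h=1$. They divide the $2^k$ steps of the computation into consecutive groups of $2^{n+4}$. Each is reached from the board through children $(0,0)$ and $(0,2)$ only. So each of them, except the topmost, comes from a western tile.

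Choose $k$ so large that a display of $n$ ends before the last group begins. The display lasts $2^{n+5}$ steps, so it covers a whole group. By Claim 5.4, the supertile of this group contains $\sigma^n(t^*)$ on the west edge of the board. The columns of $\sigma^n(t^*)$ carry the first $2^n$ tape cells at a time within the group. They therefore spell $u_n$, and this factor is $Z_n$. ∎

**Claim 5.6.** *If $n\notin H$, then $T_U$ has an infinite zipper without the factor $Z_n$.*

*Proof.* Decorated ordinary boards are arbitrarily long zippers. By König's lemma, it suffices to show that none of them has the factor $Z_n$.

Suppose that one does. By Property 3 of the Zoom lemma, this factor is one of the level-$n$ supertiles into which the board decomposes, and it comes from $t^*$. Consider the smallest board of the decomposition that contains it. The role of $t^*$ has $v=1$ and $\mathsf W\in B$. So the factor lies on the west edge of that board, and its columns carry the first $2^n$ cells of a configuration of $U$. In that configuration, cell $n$ holds $\#$. This is impossible for $n\notin H$. ∎

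*Proof of Theorem 1.1.* Put $\mathcal F_0=\mathcal F(T_U)$. By Claims 5.5 and 5.6 and the Motif lemma, $\mathcal F_0\cup\{P(Z_n)\}$ is unavoidable if and only if $n\in H$. The map $n\mapsto P(Z_n)$ is computable. Recursive enumerability follows from Observation 2.1. ∎

### 5.6 Fifth step: periodic snakes and few polyominoes

Call two periodic snakes *equivalent* if they contain the same polyominoes.

**Claim 5.7.** *If the snakes $u^\omega$ and $w^\omega$ both contain a polyomino with more than $|u||w|$ cells, then they are equivalent.*

*Proof.* For some $\gamma\in\Gamma$, the words $u^\omega$ and $\gamma(w)^\omega$ share a factor of length $|u||w|$. This number is a period of both words, so they have the same finite factors. ∎

*Proof of Theorem 1.3.* For a finite family $\mathcal E$, let $\Omega(\mathcal E)$ be the set of equivalence classes of periodic snakes that avoid $\mathcal E$. We prove the following statement by induction on $k$:

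> For each fixed $\mathcal E$, some polynomial-time algorithm decides, given $\mathcal F$ with $|\mathcal F|\le k$, whether $\Omega(\mathcal E\cup\mathcal F)$ is empty.

The theorem is the case $\mathcal E=\varnothing$. For $k=0$ the answer is a constant. For $k\ge1$ there are two cases.

1. **$\Omega(\mathcal E)$ is finite.** The algorithm stores one snake from each class, and tests whether each of them contains a member of $\mathcal F$. These tests are factor searches in fixed periodic words, so they take polynomial time.

2. **$\Omega(\mathcal E)$ is infinite.** Fix $k+1$ pairwise inequivalent periodic snakes that avoid $\mathcal E$. By Claim 5.7, there is a number $b$ such that no polyomino with more than $b$ cells is contained in two of them.

   If every member of $\mathcal F$ has more than $b$ cells, then one of these snakes avoids $\mathcal F$, and $\Omega(\mathcal E\cup\mathcal F)$ is nonempty.

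   Otherwise, some $P\in\mathcal F$ has at most $b$ cells. We then run the algorithm for $\mathcal E\cup\{P\}$ and $k-1$ on the input $\mathcal F\setminus\{P\}$. There are finitely many such $P$, so only finitely many algorithms from the induction hypothesis are needed. ∎

## A The net turning of a snake

The *net turning* of a walk is its number of left turns minus its number of right turns. The following bound uses Hopf's secant argument [9].

**Proposition A.1.** *A self-avoiding walk with $n\ge1$ steps, and in particular a snake, has net turning at most $22\sqrt n$ in absolute value.*

*Proof.* Let $p:[0,n]\to\mathbb R^2$ be the walk, parametrised by length. On the triangle $\{(s,t):0\le s,\ s+1\le t\le n\}$, the vector $p(t)-p(s)$ is nonzero. It therefore has a continuous argument $\theta(s,t)$. Following the side $t=s+1$ shows that $\pi/2$ times the net turning equals

$$
\theta(n-1,n)-\theta(0,1)=\bigl[\theta(0,n)-\theta(0,1)\bigr]+\bigl[\theta(n-1,n)-\theta(0,n)\bigr].
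$$

The first bracket is a sum of signed angles subtended at $p(0)$ by the edges after the first. An edge whose nearer endpoint is at $\ell^\infty$-distance $r\ge1$ from $p(0)$ subtends an angle of at most $1/r$. There are $8r$ cells at distance $r$, and each lies on at most two edges of the walk. So the edges with $r\le\sqrt n$ contribute at most $16\sqrt n$, and the others contribute at most $\sqrt n$.

The same bound holds for the second bracket, using $p(n)$. The net turning is thus at most $(2/\pi)\cdot34\sqrt n<22\sqrt n$ in absolute value. ∎
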